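\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\Ion}{I_{\mathrm{ion}}}
\newcommand{\Iap}{I_{\mathrm{app}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Stochastic electromechanical bidomain model: uniqueness]{Strong solutions and non-uniqueness for the stochastic electromechanical bidomain model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional stochastic bidomain equations coupled to linearized incompressible elasticity. Bendahmane, Karlsen and Mrou\'e proved that this system has weak martingale solutions. We show that these need not be unique, even without noise, when the body force lies in $L^q$ with $q<3$. For $q>3$ and regular data we construct a probabilistically strong solution, prove that every weak solution coincides with it, and give a blow-up criterion. The solution is global if the activation amplitude is small. For activation of any size, it is global if the activation rate or the gating variable is bounded. We also remove the moment and monotonicity conditions from the existence theorem.
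\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The bidomain equations describe the intra- and extracellular potentials of the heart. When the conductivities are fixed, their well-posedness is well understood, both without noise \cite{CFS,BCP} and with noise \cite{BK,HHS}. In a beating heart the potentials drive a contraction, which in turn changes the conductivities. Andreianov, Bendahmane, Quarteroni and Ruiz-Baier \cite{ABQR} analyzed a linearized active strain model of this feedback. They proved existence of weak solutions and a weak--strong uniqueness result for regular solutions. Physiological ionic models were treated in \cite{BMST}. Bendahmane, Karlsen and Mrou\'e \cite{BKM} added multiplicative noise and constructed weak martingale solutions. To our knowledge regular solutions have not been constructed, so uniqueness has remained conditional even without noise.

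The obstacle is the following. Comparing two solutions requires more than square integrability of the gradients of the displacement and the potentials. The energy estimate puts the elastic coefficients only in $H^1$, which in three dimensions gives no control of their oscillation. Moreover, the bidomain system has no maximum principle.

\subsection{Stochastic electromechanical equations}

Let $\cO\subset\R^3$ be a bounded connected Lipschitz domain and $\cO_T=(0,T)\times\cO$. The unknowns are the displacement $u$, the pressure $p$, the potentials $v_i,v_e$ and $v=v_i-v_e$, the gating variable $w$, and the activation $\gamma$. The model of \cite{BKM} reads
\begin{equation}\label{S}
\begin{aligned}
&-\Div(\nabla u\,\sigma(x,\gamma))+\nabla p=\Div\sigma(x,\gamma)+g,\qquad \Div u=0,\\
&dv-\Div(M_i(x,\nabla u)\nabla v_i)\,dt+\Ion(v,w)\,dt=\Iap\,dt+\beta_v(v)\,dW^v,\\
&dv+\Div(M_e(x,\nabla u)\nabla v_e)\,dt+\Ion(v,w)\,dt=-\Iap\,dt+\beta_v(v)\,dW^v,\\
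&dw=H(v,w)\,dt+\beta_w(v,w)\,dW^w,\qquad \partial_t\gamma=G(\gamma,w).
\end{aligned}
\end{equation}
Here $W^v,W^w$ are independent cylindrical Wiener processes on $\ell^2$. Throughout, $j\in\{i,e\}$. The initial values are $v_0,w_0,\gamma_0$, and for some $\alpha>0$ we impose
\[
\nabla u\,\sigma n-pn=-\alpha u,\quad M_j\nabla v_j\cdot n=0\quad\text{on }\partial\cO,\qquad \int_\cO v_e\,dx=0 .
\]

\subsection{Problem to be solved and main results}

Fix $\Lambda\ge1$. We call a matrix \emph{elliptic} if it is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. Our standing assumptions are the following.

\smallskip
\noindent{\bf (A.1)} $\sigma$ is elliptic and continuous on $\overline\cO\times\R$, and $g\in L^2(\cO_T)^3$.

\noindent{\bf (A.2)} $M_j(x,F)$ is elliptic, measurable in $x$ and continuous in $F$.

\noindent{\bf (A.3)} $G,H:\R^2\to\R$, $\beta_v:\R\to\ell^2$ and $\beta_w:\R^2\to\ell^2$ are Lipschitz.

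\noindent{\bf (A.4)} $\Ion(v,w)=I_1(v)+(c_3+c_4v)w$, where $I_1\in C^1$, $|I_1(v)|\le C(1+|v|^3)$ and $I_1(v)v\ge cv^4-C$ with $c>0$.

\noindent{\bf (A.5)} The \emph{data} $(v_0,w_0,\gamma_0,\Iap)$ form an $\mathcal F_0$-measurable random variable in $L^2\times H^1\times H^1\times L^2(\cO_T)$, and $\int_\cO\Iap\,dx=0$.
\smallskip

The condition on $\Iap$ is necessary, as one sees by subtracting the two equations for $v$ and integrating. The solution concepts are given in Definition \ref{def:sol}.

\begin{thm}[existence]\label{thm:ex}
Under {\bf (A.1)}--{\bf (A.5)}, system \eqref{S} has a weak martingale solution on $[0,T]$ for every law of the data.
\end{thm}

In \cite[Theorem 1.1]{BKM}, $G$ is linear, $H=h(v)+c_Hw$ (the proof uses that $h'$ is bounded), and $\beta_w=\beta_w(v)$. That theorem also requires initial moments of order $q_0>9/2$ and a one-sided Lipschitz condition on $(\Ion,-H)$. The latter forces $c_4=0$, because $\partial_v\Ion=I_1'(v)+c_4w$ must be bounded below. Theorem \ref{thm:ex} needs neither condition, so it covers Rogers--McCulloch kinetics.

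For uniqueness we add two regularity assumptions.

\smallskip
\noindent{\bf (R.1)} $\partial\cO$ is smooth and $\sigma$ is Lipschitz. The $M_j$ are continuous on $\overline\cO\times\R^{3\times3}$ and Lipschitz in $F$, uniformly in $x$. Moreover, $-C\le I_1'(v)\le C(1+v^2)$.

\noindent{\bf (R.2)} For some $q>3$, $g\in W^{1,\infty}(0,T;L^q)$. Almost surely, $\Iap\in W^{1,\infty}(0,T;L^2)$, $v_0\in H^1$ and $w_0,\gamma_0\in W^{1,q}$.
\smallskip

Let $\omega_r(f)$ be the supremum of the mean oscillation of $f$ over the sets $\cO\cap B$, where $B$ is a ball of radius at most $r$ centered in $\overline\cO$.

\begin{thm}[unique strong solution]\label{thm:main}
Assume {\bf (A.1)}--{\bf (A.5)} and {\bf (R.1)}--{\bf (R.2)}, and fix a stochastic basis carrying the data. There are stopping times $\tau_L\uparrow\tau^*\in(0,T]$ and a probabilistically strong solution on $[0,\tau^*)$, regular on each $[0,\tau_L]$, with the following properties. Here $\eps_0>0$ depends only on $\Lambda$ and $\cO$.
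\begin{enumerate}
\item[(i)] Every weak solution with the same data and noise coincides with it on $[0,\tau^*)$.
\item[(ii)] Almost surely, either $\tau_L=T$ for all large $L$, or
\begin{equation}\label{blow}
\inf_{r>0}\sup_{t<\tau^*}\omega_r\bigl(\sigma(\cdot,\gamma(t))\bigr)\ge\eps_0
\quad\text{and}\quad \int_0^{\tau^*}\norm{w(t)}_{L^\infty}\,dt=\infty .
\end{equation}
\item[(iii)] In each of the following cases, \eqref{S} has a regular, probabilistically strong solution on $[0,T]$, and weak solutions are unique pathwise and in law:
\begin{enumerate}
\item[(a)] $|\sigma(x,\gamma)-\sigma(x,\gamma')|\le\eps_0/4$ for all $x,\gamma,\gamma'$;
\item[(b)] $G$ is bounded;
\item[(c)] $0\le w_0\le1$, $H(v,0)\ge0\ge H(v,1)$, and $\beta_w(v,0)=\beta_w(v,1)=0$;
\item[(d)] $|H(v,w)|\le C(1+|w|)$ and $\beta_w$ is constant.
\end{enumerate}
\end{enumerate}
\end{thm}

Case (a) covers the FitzHugh--Nagumo model of \cite{BKM} when its contraction amplitudes $\Gamma_\kappa$ are small, which is the regime where linearized elasticity is meaningful. Cases (b)--(d) involve no smallness. Case (c) is the usual situation in which $w$ is a fraction of open channels. In no case are the data, the noise, the anisotropy or the dependence of $M_j$ on $F$ required to be small.

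It is natural to ask whether uniqueness already holds under the hypotheses of \cite{BKM}. It does not, and the exponent $3$ in {\bf (R.2)} cannot be lowered.

\begin{thm}[non-uniqueness]\label{thm:non}
Let $\cO$ be the unit ball and $2\le q<3$. Let $\beta_v=\beta_w=0$, $v_0=w_0=\gamma_0=0$, and
\[
\Ion=v(v-v_*)(v-1)+w,\qquad H=d_1v-d_2w,\qquad G=\eta_1w-\eta_2\gamma,\qquad d_1\eta_1\ne0 .
\]
There are coefficients satisfying {\bf (A.1)}, {\bf (A.2)} and {\bf (R.1)}, with $\sigma$ smooth and as in case {\rm(a)}, and time-independent $\Iap\in C^\infty(\overline\cO)$ and $g\in L^q(\cO)^3$, for which \eqref{S} has a continuum of weak solutions on $[0,T]$.
\end{thm}

Two questions remain open. One is the endpoint $q=3$. The other is whether \eqref{blow} can occur, for instance with FitzHugh--Nagumo kinetics, linear $G$ and large activation. In that case we obtain uniqueness only up to $\tau^*$. In two dimensions \eqref{blow} never occurs (Remark \ref{rem:2d}).

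Section \ref{sec:def} defines solutions, and Section \ref{sec:ex} proves Theorem \ref{thm:ex}. The central estimate is in Section \ref{sec:apriori}. It uses the time regularity of the conductivities in place of their spatial regularity, and it bounds the H\"older norm of $v$ sublinearly in the activation rate. Sections \ref{sec:bounded} and \ref{sec:orig} prove Theorem \ref{thm:main}, first for bounded $G$ and then in general. Section \ref{sec:example} proves Theorem \ref{thm:non}.

\section{Notion of solution}\label{sec:def}

Write $V=H^1(\cO)$, and let $\norm{\cdot}_\rho$ be the norm of $L^\rho(\cO)$. Let $m=dx+dS$ be the sum of the volume and surface measures on $\overline\cO$, so that $V\subset L^4(m)$. Let $T_n$ denote truncation to $[-n,n]$.

For an elliptic field $\sigma$ and $\ell\in(V^3)^*$, let $S_\sigma\ell$ be the divergence-free $u\in V^3$ such that
\[
\int_\cO\nabla u\,\sigma:\nabla\phi+\alpha\int_{\partial\cO}u\cdot\phi=\ell(\phi)\qquad\text{for all divergence-free }\phi\in V^3 .
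\]
It exists by the Lax--Milgram lemma. Since the divergence maps $V^3$ onto $L^2$, it has a unique pressure $p\in L^2$, and $\norm{u}_V+\norm{p}_2\le C\norm{\ell}$. The mechanical equations say that, with $\sigma=\sigma(\cdot,\gamma(t))$ and $g=g(t)$,
\begin{equation}\label{mech}
u=S_\sigma\ell,\qquad \ell(\phi)=-\int_\cO\sigma:\nabla\phi+\int_{\partial\cO}\sigma n\cdot\phi+\int_\cO g\cdot\phi .
\end{equation}
If $\bar u$ corresponds to $(\bar\sigma,\bar g)$ and $d=\sigma-\bar\sigma$, then
\begin{equation}\label{diff}
u-\bar u=S_\sigma\tilde\ell,\qquad \tilde\ell(\phi)=-\int_\cO(I+\nabla\bar u)d:\nabla\phi+\int_{\partial\cO}dn\cdot\phi+\int_\cO(g-\bar g)\cdot\phi .
\end{equation}
By dominated convergence, $(\gamma,g)\mapsto u$ is therefore continuous from $L^2(m)\times L^2$ to $V^3$.

We eliminate the elliptic part of the bidomain system as in \cite{BCP}. Given elliptic fields $M_j$ and $y\in V$, let $(y_i,y_e)$ minimize
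\begin{equation}\label{quad}
\sum_j\int_\cO\Bigl(\tfrac12M_j\nabla y_j\cdot\nabla y_j-\Iap\, y_j\Bigr)
\qquad\text{subject to } y_i-y_e=y,\quad\int_\cO y_e=0 .
\end{equation}
The derivative of the minimum with respect to $y$ is the affine monotone map $\cA:V\to V^*$ given by
\begin{equation}\label{A}
\langle\cA y,\varphi_i-\varphi_e\rangle=\sum_j\int_\cO(M_j\nabla y_j\cdot\nabla\varphi_j-\Iap\,\varphi_j),\qquad\varphi_i,\varphi_e\in V .
\end{equation}
In particular, with Neumann boundary conditions,
\begin{equation}\label{two}
-\Div(M_i\nabla y_i)=\Iap+\cA y,\qquad -\Div(M_e\nabla y_e)=\Iap-\cA y .
\end{equation}
System \eqref{S} thus becomes
\begin{equation}\label{red}
\begin{aligned}
&dv+(\cA(t)v+\Ion(v,w))\,dt=\beta_v(v)\,dW^v,\\
&dw=H(v,w)\,dt+\beta_w(v,w)\,dW^w,\qquad\partial_t\gamma=G(\gamma,w),
\end{aligned}
\end{equation}
where $\cA(t)$ is formed from $M_j(t)=M_j(\cdot,\nabla u(t))$ and $u$ is given by \eqref{mech}.

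\begin{defi}\label{def:sol}
Let $\tau\le T$ be a stopping time. A \emph{weak solution} on $[0,\tau]$ is an adapted process $(v,w,\gamma)$ that satisfies \eqref{red} in integral form in $V^*$, with
\[
v\in C([0,\tau];L^2)\cap L^2(0,\tau;V)\cap L^4(0,\tau;L^4),\qquad w,\gamma\in C([0,\tau];V)\quad\text{a.s.}
\]
If the stochastic basis is part of the unknown, we speak of a \emph{weak martingale solution}. A solution is \emph{probabilistically strong} if it is adapted to the completed filtration generated by the data and the Wiener processes. It is \emph{regular} if, for some $\delta>0$, almost surely $w,\gamma\in L^\infty(0,\tau;C^\delta)$ and $v_i,v_e\in L^2(0,\tau;W^{1,4})$.
\end{defi}

The drift of $v$ lies in $L^2(0,T;V^*)+L^{4/3}(\cO_T)$. By \cite{GS}, It\^o's formula for $\norm{v}_2^2$ holds and continuity of $v$ in $L^2$ is automatic. The proof of Lemma \ref{lem:energy} shows that the regularity of $w$ and $\gamma$ is automatic too. Hence the solutions of \cite[Definition 2.1]{BKM} are weak solutions in our sense.

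\section{Approximate solutions and tightness}\label{sec:ex}

Put $\Ion^n(v,w)=\Ion(T_nv,T_nw)$, which is Lipschitz. For large $n$,
\begin{equation}\label{coer}
\Ion^n(v,w)\,v\ge\tfrac c2|T_nv|^4-C(1+v^2+w^2).
\end{equation}
For $|v|\le n$ this is Young's inequality. For $|v|>n$ the left side is at least $(cn^3-Cn^2)|v|$.

\begin{lem}\label{lem:energy}
Let $(v,w,\gamma)$ solve \eqref{red} with arbitrary progressively measurable elliptic $M_j$. Let $\Omega_R$ be the event that the data have norm at most $R$. Then
\[
\E\,\mathbf 1_{\Omega_R}\Bigl[\sup_{t\le T}\bigl(\norm{v}_2^2+\norm{w}_V^2+\norm{\gamma}_V^2\bigr)+\int_0^T\Bigl(\sum_j\norm{v_j}_V^2+\norm{v}_4^4\Bigr)dt\Bigr]\le C_R .
\]
The constant is uniform if $G$ is replaced by $T_LG$. It is also uniform if $\Ion$ is replaced by $\Ion^n$ and $\norm{v}_4$ by $\norm{T_nv}_4$.
\end{lem}

\begin{proof}
By \eqref{A} and Poincar\'e's inequality,
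\[
\langle\cA v,v\rangle\ge c\sum_j\norm{v_j}_V^2-C(\norm{\Iap}_2^2+\norm{v}_2^2).
\]
Apply It\^o's formula to $\norm{v}_2^2+\norm{w}_2^2$. Inequality \eqref{coer}, or its analogue for $\Ion$, and the Burkholder--Davis--Gundy (BDG) and Gr\"onwall inequalities give the bounds on $v$ and $v_j$.

Given $v$, the process $w$ is the limit in $L^2$ of Picard iterates. These are bounded in $L^2(\Omega_R;C([0,T];V))$, because
\[
\norm{H(v,w)}_V+\norm{\beta_w(v,w)}_{\ell^2(V)}\le C(1+\norm{v}_V+\norm{w}_V).
\]
So $w$ obeys the same bound. Its equation then holds in $V$, and $w$ is continuous in $V$. The same argument applies to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In \eqref{red}, replace $\Ion$ by $\Ion^n$, and compute $u(t)$ from $g(t)$ and $\gamma(\lfloor nt\rfloor/n)$. On each interval $[k/n,(k+1)/n]$ the conductivities are then known in advance, and the system is a Lipschitz perturbation of a monotone one. By \cite[Theorem 4.2.4]{PR}, applied on each $\Omega_R$, it has a unique solution $U^n=(v^n,w^n,\gamma^n)$. This solution is adapted to the data and the noise.

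By Lemma \ref{lem:energy}, $\Ion^n(v^n,w^n)$ is bounded in probability in $L^{4/3}(\cO_T)$. The equations and Kolmogorov's criterion then bound $U^n$ in probability in $C^{1/5}([0,T];V^*)$. By the Aubin--Lions--Simon lemma, the laws of $U^n$ are tight in the Polish space
\[
\mathcal X=\bigl(L^2(\cO_T)\cap C([0,T];V^*)\bigr)\times C([0,T];H^{3/4})^2 .
\]
By Skorokhod's theorem we may assume, along a subsequence and on a new probability space, that $U^n$, the data and the Wiener processes converge almost surely. As usual, the limiting noise is a Wiener process for the filtration generated by the limits. The stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}, and hence almost surely along a subsequence.

Since $H^{3/4}\subset L^2(m)$, \eqref{diff} gives $u^n\to u$ in $L^2(0,T;V^3)$. Hence $M_j^n\to M_j$ boundedly and in measure. By Fatou's lemma, almost every $\omega$ admits a further subsequence along which the norms in Lemma \ref{lem:energy} stay bounded. Along it, every weak limit of $(v_i^n,v_e^n)$ solves the Euler--Lagrange equation of \eqref{quad}. Thus $\cA^nv^n\rightharpoonup\cA v$ in $L^2(0,T;V^*)$. Also $\Ion^n(v^n,w^n)\rightharpoonup\Ion(v,w)$ in $L^{4/3}(\cO_T)$. The Lipschitz terms converge strongly, so the limit is a weak solution.
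\end{proof}

\section{A priori estimates}\label{sec:apriori}

In Sections \ref{sec:apriori}--\ref{sec:orig} we assume {\bf (R.1)}--{\bf (R.2)}. We first collect known elliptic estimates.

\begin{lem}\label{lem:ell}
\begin{enumerate}
\item[(a)] There are $\rho_0>2$, $\delta_0\in(0,1)$ and $C$, depending only on $\Lambda$ and $\cO$, with the following property. If $M$ is elliptic and $y\in V$ solves the homogeneous Neumann problem for $-\Div(M\nabla y)=f$, then
\[
\norm{\nabla y}_{\rho_0}+\norm{y}_{C^{\delta_0}}\le C(\norm{f}_{5/3}+\norm{y}_2).
\]
If $M$ is continuous on $\overline\cO$, then $\norm{\nabla y}_4\le C\norm{f}_2$, where $C$ also depends on the modulus of continuity.
\item[(b)] For $2\le\rho<\infty$ there is $\eps(\rho)>0$, depending also on $\Lambda$ and $\cO$, such that $\omega_r(\sigma)\le\eps(\rho)$ implies
\[
\norm{S_\sigma\ell}_{W^{1,\rho}}\le C(\rho,r)\norm{\ell}_{(W^{1,\rho'})^*}.
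\]
\item[(c)] If $0<\delta\le1-3/q$, the solution of \eqref{mech} satisfies $\norm{\nabla u}_{C^\delta}\le C(\norm{\sigma}_{C^\delta},\norm{g}_q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) consists of the Meyers, De Giorgi and Calder\'on--Zygmund estimates for the Neumann problem; see \cite{Gr,Ni,AQ}.

For (b) and (c) we use two results on the conormal problem
\[
\Div u=0,\qquad\int_\cO(\nabla u\,\sigma:\nabla\phi-p\,\Div\phi)=\int_\cO F:\nabla\phi\quad\text{for all }\phi\in V^3 .
\]
If $\omega_r(\sigma)$ is small enough, then $\norm{\nabla u}_\rho\le C(\rho,r)\norm{F}_\rho$ \cite[Theorem 2.1]{CDK}. If $\sigma\in C^\delta$, then $\norm{\nabla u}_{C^\delta}\le C(\norm{\sigma}_{C^\delta})\norm{F}_{C^\delta}$; this is the Schauder estimate \cite{GM}.

For $u=S_\sigma\ell$, the functional $\phi\mapsto\ell(\phi)-\alpha\int_{\partial\cO}u\cdot\phi$ vanishes on constants. So it has the form $\int F:\nabla\phi$. Since $u\in L^4(\partial\cO)$, we may take $F\in L^{\min(\rho,6)}$. If $\rho>6$, the first result makes $u$ bounded, and we repeat the argument with $F\in L^\rho$. This proves (b).

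In (c), part (b) gives $u\in W^{1,\rho}$ for every $\rho<\infty$. Take $F=\nabla\Phi-\sigma\in C^\delta$, where $-\Delta\Phi=g$ and $\partial_n\Phi=\sigma n-\alpha u$.
\end{proof}

Define $\rho_1$ by $1/\rho_1=\frac17(1-2/\rho_0)$, and put $\eps_0=\eps(\rho_1)$. The exponent is chosen so that
\begin{equation}\label{interp}
\norm{f}_{2\rho_1'}\le\norm{f}_2^{6/7}\norm{f}_{\rho_0}^{1/7}.
\end{equation}
For a weak solution on $[0,T]$, let
\begin{align*}
\cN(t)={}&\norm{v_0}_V+\norm{w_0}_{W^{1,q}}+\norm{\gamma_0}_{W^{1,q}}+\norm{\Iap}_{W^{1,\infty}(0,T;L^2)}\\
&+\sup_{s\le t}(\norm{v}_2+\norm{w}_V)+\int_0^t(\norm{v}_V^2+\norm{v}_4^4)\,ds,\\
\tau(r,R)={}&T\wedge\inf\bigl\{t:\cN(t)\ge R\text{ or }\omega_r(\sigma(\cdot,\gamma(t)))\ge\eps_0\bigr\}.
\end{align*}
If $G$ is bounded, both quantities in the last line are continuous in $t$, so $\tau(r,R)$ is a stopping time.

\begin{prop}\label{prop:reg}
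Suppose $|G|\le L$, where $L\ge1$. Then every weak solution is regular on $[0,\tau]$, where $\tau=\tau(r,R)$. Moreover,
\begin{equation}\label{sub}
\PP\Bigl(\tau>0,\ \sup_{t\le\tau}\norm{w(t)}_\infty\ge L^{31/32}\Bigr)\le CL^{-5/56},
\end{equation}
with $C$ independent of $L$ and $G$.
\end{prop}

\begin{proof}
We work on the $\mathcal F_0$-measurable event $\{\tau>0\}$, restrict all expectations to it, and take all times in $[0,\tau]$. Constants may depend on $r$ and $R$, but not on $L$.

\emph{Step 1: the conductivities are Lipschitz in time.} Lemma \ref{lem:ell}(b) and \eqref{mech} give $\norm{\nabla u(t)}_{\rho_1}\le C$. Since $|\gamma(t)-\gamma(s)|\le L|t-s|$ holds $m$-a.e., the same lemma and \eqref{diff} give
\begin{equation}\label{Mlip}
\norm{M_j(t)-M_j(s)}_{\rho_1}\le C\norm{\nabla u(t)-\nabla u(s)}_{\rho_1}\le CL|t-s| .
\end{equation}

\emph{Step 2: the energy.} We use the gradient structure of the equation; compare \cite{CFS,Gess}. Let $N(v)=I_1(v)+c_0v$, with $c_0$ so large that $N'\ge1$. Let $E(t,y)$ be the minimum in \eqref{quad} at time $t$, plus $\int_\cO\int_0^{y(x)}N(z)\,dz\,dx+C_0$. For a suitable constant $C_0$,
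\[
1+c\Bigl(\sum_j\norm{y_j}_V^2+\norm{y}_4^4\Bigr)\le E(t,y)\le C(1+\norm{y}_V^2+\norm{y}_4^4).
\]
In particular $\int_0^\tau E(t,v)\,dt\le C$. The function $E(t,\cdot)$ is $C^2$ and strongly convex on $V$, with $E'=\cA+N$ and
\begin{equation}\label{hess}
E''(t,y)[z,z]\le C\norm{z}_V^2+C\int_\cO y^2z^2 .
\end{equation}
The equation for $v$ reads
\[
dv+E'(t,v)\,dt=f\,dt+\beta_v(v)\,dW^v,\qquad f=c_0v-(c_3+c_4v)w,
\]
and $\int_0^\tau\norm{f}_2^2\,dt\le C$.

For $\lambda>0$ and $\xi\in L^2$, the Moreau envelope is
\[
E_\lambda(t,\xi)=\min_{y\in V}\Bigl\{E(t,y)+\frac1{2\lambda}\norm{\xi-y}_2^2\Bigr\}.
\]
Its minimizer $y=J_t\xi$ satisfies $E'(t,y)=D$, where $D=(\xi-y)/\lambda$. By strong convexity, $(t,\xi)\mapsto J_t\xi$ is continuous into $V$. Put
\[
Q=\norm{D}_2+E(t,y)^{6/5},\qquad\Xi=E(t,y)^{6/7}Q^{2/7}.
\]
We have
\[
\norm{N(y)}_{5/3}\le C\bigl(1+\norm{y}_4^{6/5}\norm{y}_6^{9/5}\bigr)\le CE(t,y)^{6/5}.
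\]
Since $\cA y=D-N(y)$, \eqref{two} and Lemma \ref{lem:ell}(a) give
\begin{equation}\label{gain}
\norm{\nabla y_j}_{\rho_0}+\norm{y_j}_{C^{\delta_0}}\le CQ .
\end{equation}
For $s<t$, use the minimizers $y,y_i,y_e$ at time $s$ as competitors at time $t$. By \eqref{interp}, \eqref{Mlip} and \eqref{gain},
\begin{equation}\label{jump}
\begin{aligned}
E_\lambda(t,\xi)-E_\lambda(s,\xi)&\le CL(t-s)\sum_j\bigl(\norm{\nabla y_j}_{2\rho_1'}^2+\norm{y_j}_2\bigr)\\
&\le CL(t-s)\,\Xi(s,\xi).
\end{aligned}
\end{equation}

\emph{Step 3: It\^o's formula.} From now on $y,D,Q,\Xi$ are evaluated at $(s,v(s))$. We claim that
\begin{equation}\label{ito}
\begin{aligned}
E_\lambda(t,v(t))+\int_0^t\norm{D}_2^2\,ds\le C&+\int_0^t\bigl(\norm{f}_2\norm{D}_2+CE(s,v)+CL\,\Xi\bigr)ds\\
&+\int_0^t(D,\beta_v(v)\,dW^v).
\end{aligned}
\end{equation}
Write $\lambda E_\lambda(s,\xi)=\frac12\norm{\xi}_2^2-\Psi_s(\xi)$, where
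\[
\Psi_s(\xi)=\max_{z\in V}\bigl\{\langle\xi,z\rangle-\tfrac12\norm{z}_2^2-\lambda E(s,z)\bigr\}.
\]
By the inverse function theorem, $\Psi_s$ is $C^2$ on $V^*$. Its gradient is $J_s=(1+\lambda E')^{-1}$, and its Hessian $(1+\lambda E'')^{-1}$ is bounded.

Take a partition $(t_k)$ of $[0,t]$. On each subinterval, stopped at $\tau$, apply It\^o's formula to $E_\lambda(t_k,v(\cdot))$. For $\norm{v}_2^2$ this is \cite{GS}. For $\Psi_{t_k}(v)$ it is the usual formula in the Hilbert space $V^*$. Bound the changes of the first argument by \eqref{jump}, and let the mesh tend to zero. The limit exists by dominated convergence, because $J$ is continuous and $v$ is continuous in $L^2$.

Two terms remain to be estimated. First, monotonicity of $E'$ gives
\[
\langle E'(s,v),D\rangle=\norm{D}_2^2+\lambda^{-1}\langle E'(s,v)-E'(s,y),v-y\rangle\ge\norm{D}_2^2 .
\]
Second, for $b\in V$ we have $\langle b,(1+\lambda E'')^{-1}b\rangle\ge\norm{b}_2^2-\lambda E''[b,b]$. So, by \eqref{hess}, the It\^o correction is at most
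\[
\tfrac12\sum_lE''(s,y)[\beta_{v,l}(v),\beta_{v,l}(v)]\le C(1+\norm{v}_V^2+\norm{v}_4^4+\norm{y}_4^4)\le CE(s,v).
\]
Here we used $E(s,y)\le E(s,v)$. This proves \eqref{ito}.

\emph{Step 4: the H\"older norm of $v$.} Let
\[
X_\lambda=\sup_{t\le\tau}E_\lambda(t,v(t))+\int_0^\tau\norm{D}_2^2\,ds .
\]
For fixed $\lambda$ this is a bounded random variable, and $X_\lambda\ge1$. Since $E(s,y)\le X_\lambda$ and $\int_0^\tau E(s,y)\,ds\le C$, H\"older's inequality gives
\[
\int_0^\tau Q^2\,ds\le CX_\lambda^{7/5},\qquad\int_0^\tau\Xi\,ds\le CX_\lambda^{1/5}.
\]
Now \eqref{ito} and the BDG inequality yield $\E X_\lambda\le C+C\,\E X_\lambda^{1/2}+CL\,\E X_\lambda^{1/5}$. Hence $\E X_\lambda\le CL^{5/4}$.

Let $X=\liminf X_\lambda$ along a sequence $\lambda\to0$. By Fatou's lemma, $\E X\le CL^{5/4}$. Fix $\omega$ and a subsequence along which $X_\lambda\to X$. Then $y=v-\lambda D\to v$ in $L^2(0,\tau;L^2)$. Moreover, $y$ is bounded in $L^\infty(0,\tau;V)$, so $\cA y=D-N(y)$ is bounded in $L^2(0,\tau;L^2)$. Together with \eqref{gain}, this gives
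\begin{equation}\label{holder}
\cA v\in L^2(0,\tau;L^2),\qquad\int_0^\tau\norm{v}_{C^{\delta_0}}^2\,ds\le CX^{7/5}.
\end{equation}

\emph{Step 5: the gating variable.} Let $\delta_1=\min(\delta_0,1-3/q)$, $k=12/\delta_1$ and $B\ge1$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $\int_0^t\norm{v}_{C^{\delta_0}}^2\,ds$ reaches $B$. By \eqref{holder},
\[
\PP(\tau'<\tau)\le CL^{5/4}B^{-5/7}.
\]
For a.e.\ $x$, $w(\cdot,x)$ solves a scalar Lipschitz SDE with input $v(\cdot,x)$. The BDG and Gr\"onwall inequalities give
\[
\E\sup_{t\le\tau'}|w(t,x)|^k\le CB^{k/2},\qquad \E\sup_{t\le\tau'}|w(t,x)-w(t,x')|^k\le CB^{k/2}|x-x'|^{k\delta_1}.
\]
Integrate over $x$ and $x'$ to bound the norm of $w$ in $W^{\delta_1/2,k}$. This space embeds in $C^\delta$ with $\delta=\delta_1/4$, so
\[
\E\sup_{t\le\tau'}\norm{w(t)}_{C^\delta}^k\le CB^{k/2}.
\]
The choice $B=L^{15/8}$ bounds the left side of \eqref{sub} by $CL^{-5/56}+CL^{-k/32}$. Since $k\ge12$, this proves \eqref{sub}. Letting $B\to\infty$ shows that $w\in L^\infty(0,\tau;C^\delta)$ almost surely. The ODE gives the same for $\gamma$.

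\emph{Step 6: the gradients.} By Lemma \ref{lem:ell}(c), $\nabla u(t)$ is now bounded in $C^\delta$. So the fields $M_j(t)$ are equicontinuous on $\overline\cO$. Then \eqref{two}, \eqref{holder} and Lemma \ref{lem:ell}(a) give $v_j\in L^2(0,\tau;W^{1,4})$.
\end{proof}

\section{Solution to the model with bounded activation rate}\label{sec:bounded}

The next result holds for any Lipschitz $G$. It is a stochastic counterpart of the weak--strong uniqueness in \cite{ABQR}, adapted to the regularity supplied by Proposition \ref{prop:reg}.

\begin{prop}\label{prop:ws}
Two weak solutions on $[0,\tau]$ with the same data and noise coincide, provided one of them is regular.
\end{prop}

\begin{proof}
Mark the regular solution with a bar. Let $k(t)$ denote an adapted process with almost surely integrable paths, which may change from line to line. We first show that
\begin{equation}\label{M4}
\norm{M_j(t)-\bar M_j(t)}_4\le C\bigl(\norm{\bar\gamma(t)}_{C^\delta}\bigr)\norm{\gamma(t)-\bar\gamma(t)}_{L^4(m)} .
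\end{equation}
By \eqref{diff}, $u-\bar u=S_\sigma\tilde\ell$. Since $\sigma$ may be rough, we compare this with $z=S_{\bar\sigma}\tilde\ell$. By Lemma \ref{lem:ell}(c), $\nabla\bar u$ is bounded. So Lemma \ref{lem:ell}(b) gives $\norm{\nabla z}_4\le C\norm{d}_{L^4(m)}$.

The remainder $b=u-\bar u-z$ is $S_\sigma$ applied to the functional $\phi\mapsto-\int\nabla z\,d:\nabla\phi$. It is therefore quadratically small:
\[
\norm{\nabla b}_2\le C\norm{d}_4\norm{\nabla z}_4\le C\norm{d}_{L^4(m)}^2 .
\]
As $M_j$ is bounded and Lipschitz, $|M_j-\bar M_j|\le C(|\nabla z|+|\nabla b|^{1/2})$. This proves \eqref{M4}.

Write $\hat v=v-\bar v$, and similarly for the other variables. By \eqref{A}, \eqref{M4} and $\nabla\bar v_j\in L^2(0,\tau;L^4)$,
\begin{align*}
\langle\cA v-\bar\cA\bar v,\hat v\rangle&=\sum_j\int_\cO(M_j\nabla v_j-\bar M_j\nabla\bar v_j)\cdot\nabla\hat v_j\\
&\ge c\norm{\nabla\hat v}_2^2-k(t)\norm{\hat\gamma}_{L^4(m)}^2 .
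\end{align*}
Since $I_1'\ge-C$,
\begin{align*}
\int_\cO(\Ion(v,w)-\Ion(\bar v,\bar w))\hat v\ge{}&-C(1+\norm{\bar w}_\infty)\norm{\hat v}_2^2\\
&-C(1+\norm{v}_4)\norm{\hat w}_4\norm{\hat v}_2 .
\end{align*}
For $\eta>0$, the function $\Phi(\hat w)=(\eta^2+\norm{\hat w}_{L^4(m)}^4)^{1/2}$ is smooth on $V$. It\^o's formula, the pointwise Lipschitz bounds in {\bf (A.3)} and the embedding $V\subset L^4(m)$ give
\[
d\Phi(\hat w)\le C\bigl(\Phi(\hat w)+\norm{\hat v}_V^2\bigr)dt+d(\text{local martingale}),
\]
with $C$ independent of $\eta$.

Put $Z=\norm{\hat v}_2^2+\kappa\Phi(\hat w)+\norm{\hat\gamma}_{L^4(m)}^2$. If the constant $\kappa$ is small, the term $\norm{\nabla\hat v}_2^2$ above is absorbed, and
\[
dZ\le k(t)Z\,dt+d(\text{local martingale}).
\]
Thus $\exp(-\int_0^tk)\,Z(t)$, stopped at $\tau$, is a nonnegative supermartingale with initial value $\kappa\eta$. Since $k$ does not depend on $\eta$, we conclude by letting $\eta\to0$.
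\end{proof}

\begin{prop}\label{prop:bdd}
If $G$ is bounded, every weak solution is regular on $[0,T]$. On every stochastic basis there is exactly one weak solution. It is probabilistically strong, and its law is determined by the law of the data.
\end{prop}

\begin{proof}
Let $|G|\le L$ and take a weak solution. The times $\theta_n=\tau(1/n,n)$ increase to a limit $\theta$. They are eventually positive, because $\gamma_0$ is continuous. By Proposition \ref{prop:reg}, each $\gamma(\theta_n)$ is continuous on $\overline\cO$. Since
\[
\norm{\gamma(\theta)-\gamma(\theta_n)}_\infty\le L(\theta-\theta_n),
\]
$\gamma(\theta)$ is continuous too. Therefore
\[
\omega_{1/n}\bigl(\sigma(\cdot,\gamma(\theta_n))\bigr)\le\omega_{1/n}\bigl(\sigma(\cdot,\gamma(\theta))\bigr)+CL(\theta-\theta_n)\to0 .
\]
Also $\cN(T)<n$ for large $n$. So for large $n$ neither threshold is reached at time $\theta_n$, which means that $\theta_n=T$. The solution is thus regular, and Proposition \ref{prop:ws} gives pathwise uniqueness.

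We finish with the argument of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}. Apply the proof of Theorem \ref{thm:ex} jointly to two subsequences of $(U^n)$. The limit is a pair of weak solutions with the same data and noise, so it lies on the diagonal. Hence $U^n$ converges in probability in $\mathcal X$ on the original space. Its limit is a weak solution, by the same passage to the limit. Each $U^n$ is an adapted function of the data and the noise, which gives the remaining assertions.
\end{proof}

\section{Solution to the original model}\label{sec:orig}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $L\in\mathbb N$, let $U^L=(v^L,w^L,\gamma^L)$ be the solution from Proposition \ref{prop:bdd} with $G$ replaced by $T_LG$. By interpolation, $w^L$ and $\gamma^L$ are continuous in time with values in $C(\overline\cO)$. Put
\[
\tau_L=T\wedge\inf\bigl\{t:\norm{G(\gamma^L(t),w^L(t))}_\infty\ge L\bigr\}.
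\]
On $[0,\tau_L]$, $U^L$ is a regular solution of the original system. By Proposition \ref{prop:ws}, these solutions agree with each other and with every weak solution. So $\tau_L$ increases to some $\tau^*>0$, and (i) holds.

For (ii), fix $r>0$ and consider the event
\[
\mathcal B_r=\Bigl\{\tau_L<T\text{ for all }L,\ \ \sup_{t<\tau^*}\omega_r(\sigma(\cdot,\gamma(t)))<\eps_0\Bigr\}.
\]
Let $\cN^L$ and $\tau^L(r,R)$ be formed from $U^L$. On $\mathcal B_r\cap\{\cN^L(T)<R\}$, and for $L$ large in terms of $R$, we have $0<\tau_L\le\tau^L(r,R)$. By Gr\"onwall's inequality for $\gamma$, we also have there
\[
L=\norm{G(\gamma(\tau_L),w(\tau_L))}_\infty\le C_R\Bigl(1+\sup_{t\le\tau_L}\norm{w(t)}_\infty\Bigr).
\]
For large $L$ this forces $\sup_{t\le\tau_L}\norm{w}_\infty\ge L^{31/32}$. So \eqref{sub} gives
\[
\PP(\mathcal B_r)\le\sup_{L'}\PP(\cN^{L'}(T)\ge R)+C(r,R)L^{-5/56}.
\]
Let $L\to\infty$ and then $R\to\infty$. Lemma \ref{lem:energy} shows that $\PP(\mathcal B_r)=0$. Taking $r=1/n$ proves the first part of \eqref{blow}.

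If $\int_0^{\tau^*}\norm{w}_\infty\,dt<\infty$, then $\int_0^{\tau^*}\norm{\partial_t\gamma}_\infty\,dt<\infty$. In that case $\gamma$ extends continuously to $[0,\tau^*]\times\overline\cO$, which contradicts the first part of \eqref{blow}. This proves (ii).

For (iii) we exclude the second alternative in (ii). In case (a),
\[
\omega_r(\sigma(\cdot,\gamma))\le\omega_r(\sigma(\cdot,0))+\eps_0/2,
\]
which is less than $\eps_0$ for small $r$. In case (b), $\tau_L=T$ once $L>\sup|G|$. In case (c), It\^o's formula for $\norm{w^-}_2^2+\norm{(w-1)^+}_2^2$ and Gr\"onwall's inequality give $0\le w\le1$. In case (d), $w-\beta_wW^w$ solves an ODE whose right side has linear growth, so $w$ is bounded. In every case the solution equals $U^L$ on $[0,T]$ for large $L$, so its law is determined by that of the data.
\end{proof}

\begin{rem}\label{rem:2d}
The proofs apply unchanged when $\cO\subset\R^2$, and there blow-up is impossible. By Lemma \ref{lem:energy}, $\norm{\partial_t\gamma}_V$ is almost surely bounded on $[0,\tau^*)$. So $\{\gamma(t):t<\tau^*\}$ is precompact in $V$. In two dimensions, Poincar\'e's inequality gives
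\[
\omega_r(\sigma(\cdot,\gamma))\le Cr+C\sup_x\norm{\nabla\gamma}_{L^2(\cO\cap B_{Cr}(x))},
\]
and this tends to zero as $r\to0$, uniformly in $t$. The conclusion of Theorem \ref{thm:main}(iii) therefore holds without any of the conditions (a)--(d).
\end{rem}

\section{An example of non-uniqueness}\label{sec:example}

We prove Theorem \ref{thm:non}. We start from a stationary solution whose strain and electric field are unbounded at the origin. We then prescribe a second solution that grows out of the origin, and finally read off conductivities that fit both.

Fix $\nu\in(0,\frac12)$ with $q(1+\nu)<3$. Write $r=|x|$, $\hat x=x/r$, $\Pi=I-\hat x\otimes\hat x$ and $Ax=e_3\times x$. Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ for $r\le\frac14$ and to $0$ for $r\ge\frac12$. Put
\[
\sigma(x,\gamma)=(1+\eps\chi(x)\arctan\gamma)I .
\]
The constant $\Lambda$ will depend only on $\nu$, so we can fix $\eps\in(0,\frac14)$ small enough for case (a).

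\emph{Step 1: the stationary solution.} Let $\bar\psi$ and $\zeta$ be smooth on $(0,1]$ and vanish near $r=1$, with $\bar\psi=r^{1-\nu}$ and $\zeta=r^{\nu/2}$ for $r\le\frac34$. Set
\begin{gather*}
\bar u=\bar\psi(r)A\hat x,\qquad g=-\Delta\bar u,\qquad\varpi=\zeta(r)\hat x_1,\\
\bar M=\hat x\otimes\hat x+\kappa\Pi,\qquad 2\kappa=\tfrac\nu2\bigl(\tfrac\nu2+1\bigr),\qquad\Iap=-\Div(\bar M\nabla\varpi).
\end{gather*}
The pair $(\bar M,\varpi)$ is the classical type of example in \cite{Me}. The choice of $\kappa$ makes $\Iap$ vanish for $r<\frac34$, so $\Iap$ is smooth. It is also odd, and hence has mean zero. Moreover, $|g|\le Cr^{-1-\nu}$, so $g\in L^q$. We note that
\[
|\nabla\varpi|\ge cr^{\nu/2-1}\qquad\text{for }r\le\tfrac34 .
\]
Provided $M_j(x,\nabla\bar u(x))=\bar M(x)$, a solution of \eqref{S} is given by $u=\bar u$, $v_i=v_e=\varpi$ and $v=w=\gamma=p=0$.

\emph{Step 2: the electrical part of the second solution.} Let $0<t\le T_0$ with $T_0$ small, and put
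\[
s=t^{6/\nu},\qquad\Theta=\min\{1,(s/r)^3\}.
\]
Let $\Gamma$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $b$ be a smooth radial function with integral one and compact support in $\{\frac12<r<\frac34\}$. Define
\[
\gamma=t^{10}\Gamma(r/s)+a(t)b(r),\qquad w=\frac{\partial_t\gamma+\eta_2\gamma}{\eta_1},\qquad v=\frac{\partial_tw+d_2w}{d_1}.
\]
The equations for $w$ and $\gamma$ then hold.

We choose $a$ so that $\int_\cO(\partial_tv+\Ion)\,dx=0$. The two parts of $\gamma$ have disjoint supports. So this condition is an ODE of the form
\[
a'''=P(a,a',a'')+h(t),
\]
where $P$ is a polynomial with $P(0)=0$, and $|h|+t|h'|\le Ct^7s^3$. Its solution with zero initial values satisfies $|a^{(k)}|\le Ct^{10-k}s^3$ for $k\le4$.

Let $Y$ be the bounded radial field with $\Div Y=\partial_tv+\Ion$. Both $Y$ and $\nabla v$ vanish for $r\ge\frac34$. For $k=0,1$,
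\[
|\partial_t^kY|\le Ct^{7-k}r\Theta,\qquad|\partial_t^k\nabla v|\le Ct^{8-k}\bigl(s^{-1}\mathbf 1_{r\le s}+s^3\mathbf 1_{r\ge1/2}\bigr).
\]
Since $s^{\nu/2}=t^3$, both quantities are at most $Ct^{5-k}\Theta|\nabla\varpi|$.

For $\xi\ne0$, the symmetric matrix
\[
\Sigma(\xi,z)=\frac{z\otimes\xi+\xi\otimes z}{|\xi|^2}-\frac{(\xi\cdot z)\,\xi\otimes\xi}{|\xi|^4}
\]
maps $\xi$ to $z$. Put $v_e=\varpi$ and $v_i=\varpi+v$. For $r<\frac34$ define
\[
M_i^*=\bar M+\Sigma(\nabla v_i,\,Y-\bar M\nabla v),\qquad M_e^*=\bar M-\Sigma(\nabla\varpi,Y),
\]
and let $M_j^*=\bar M$ elsewhere and at $t=0$. Then
\[
M_i^*\nabla v_i=\bar M\nabla\varpi+Y,\qquad M_e^*\nabla v_e=\bar M\nabla\varpi-Y .
\]
So both bidomain equations and their boundary conditions hold with conductivities $M_j^*$. Moreover,
\begin{equation}\label{Mstar}
|M_j^*-\bar M|\le Ct^5,\qquad|\partial_tM_j^*|\le Ct^4\Theta .
\end{equation}

\emph{Step 3: the mechanical part.} For this $\gamma$ we have $\sigma=\mu I$, where $\mu=1+\eps\arctan(t^{10}\Gamma(r/s))$. Thus
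\[
|\mu-1|\le Ct^{10}\mathbf 1_{r\le s},\qquad ct^9\mathbf 1_{r\le s/2}\le\partial_t\mu\le Ct^9\mathbf 1_{r\le s}.
\]
The field $u=\psi(t,r)A\hat x$ is divergence free. With $p=\mu-1$, it solves the mechanical equations if $\nabla u=O(r^{-\nu})$ and
\[
(r^2\mu\psi')'-2\mu\psi=(r^2\bar\psi')'-2\bar\psi,\qquad\psi'(1)=-\alpha\psi(1).
\]
The Green function of $-(r^2\psi')'+2\psi$ with this boundary condition is
\[
K(r,y)=\tfrac13\min(r,y)\,\varphi(\max(r,y)),\qquad\varphi(r)=r^{-2}+\frac{2-\alpha}{1+\alpha}\,r .
\]
Here $\varphi$ is comparable to $r^{-2}$ on $(0,1]$. The equation becomes $\psi=\bar\psi-\cK[\mu-1]\psi$, where
\[
\cK[h]\psi(r)=\int_0^1h(y)\bigl(y^2\partial_yK(r,y)\,\psi'(y)+2K(r,y)\,\psi(y)\bigr)\,dy .
\]
Put $\norm{\psi}_*=\sup_r r^{\nu-1}(|\psi|+r|\psi'|)$ and $\Upsilon=r^{1-\nu}\min\{1,(s/r)^{3-\nu}\}$. If $h$ is supported in $[0,s]$, splitting the integral at $y=r$ gives
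\[
|\cK[h]\psi|+r|(\cK[h]\psi)'|\le C\norm{h}_\infty\norm{\psi}_*\Upsilon .
\]
A Neumann series now produces a solution $\psi$ with $\norm{\psi-\bar\psi}_*\le Ct^{10}$ and $\norm{\partial_t\psi}_*\le Ct^9$. Differentiating the integral equation, we find
\[
\partial_t\psi=-\cK[\partial_t\mu]\bar\psi+O(t^{19}\Upsilon).
\]

The leading term has a sign. Indeed, $y\partial_yK/K$ equals $1$ for $y<r$ and $-2+O(y^3)$ for $y>r$. So for small $y$,
\[
y^2\partial_yK\,\bar\psi'+2K\bar\psi=\bigl(2+(1-\nu)\,y\partial_yK/K\bigr)Ky^{1-\nu}\ge\nu Ky^{1-\nu}.
\]
Keeping only the range $y\le\min(r,s/2)$ gives $\cK[\partial_t\mu]\bar\psi\ge ct^9\Upsilon$. Let $f=\psi/r$. Since $\Upsilon/r\ge s^{-\nu}\Theta=t^{-6}\Theta$, we obtain from \eqref{Mstar} that
\begin{equation}\label{key}
-\partial_tf\ge ct^3\Theta\ge c|\partial_tM_j^*| .
\end{equation}

\emph{Step 4: the conductivities.} We have $\nabla u\,\Pi=fA\Pi$ and $|A\Pi|\ge1$. Thus $f$ is recovered from $F=\nabla u$ by the linear functional
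\[
\lambda(x,F)=\frac{F\Pi:A\Pi}{|A\Pi|^2}.
\]
For $x\ne0$, the map $t\mapsto f(t,r)$ is strictly decreasing on $[0,T_0]$. Let $\vartheta(x,\cdot)$ be its inverse, extended to $\R$ by constants. Define $M_j(0,F)=I$ and, for $x\ne0$,
\[
M_j(x,F)=I+\min\{1,2r^\nu(1+|F|)\}\Bigl(M_j^*\bigl(\vartheta(x,\lambda(x,F)),x\bigr)-I\Bigr).
\]
By \eqref{Mstar}, $M_j$ is elliptic with $\Lambda=2/\kappa$. By \eqref{key}, it is Lipschitz in $F$, uniformly in $x$. It is continuous for $x\ne0$, and the cutoff factor makes it continuous at $x=0$ as well.

The cutoff factor equals one at $F=\nabla u(t,x)$. This is clear for $r\ge\frac12$, and for $r\le\frac12$ it follows from $|\nabla u|\ge f\ge\frac12r^{-\nu}$. Hence $M_j(x,\nabla u(t,x))=M_j^*(t,x)$ for $0\le t\le T_0$. At $t=0$ this is the condition required in Step 1.

We have thus found two weak solutions on $[0,T_0]$ that start from rest. The system is autonomous. So for each $t_0\in[\max(0,T-T_0),T)$, we may follow the first solution up to time $t_0$ and a time translate of the second one afterwards. This gives a continuum of weak solutions on $[0,T]$. \qed

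\begin{thebibliography}{99}

\bibitem{ABQR} B.~Andreianov, M.~Bendahmane, A.~Quarteroni, R.~Ruiz-Baier, \emph{Solvability analysis and numerical approximation of linearized cardiac electromechanics}, Math. Models Methods Appl. Sci. 25 (2015).

\bibitem{AQ} P.~Auscher, M.~Qafsaoui, \emph{Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients}, Boll. Unione Mat. Ital. Sez. B (8) 5 (2002).

\bibitem{BK} M.~Bendahmane, K.~H.~Karlsen, \emph{Stochastically forced cardiac bidomain model}, Stochastic Process. Appl. 129 (2019).

\bibitem{BKM} M.~Bendahmane, K.~H.~Karlsen, F.~Mrou\'e, \emph{Stochastic electromechanical bidomain model}, arXiv:2309.13455.

\bibitem{BMST} M.~Bendahmane, F.~Mrou\'e, M.~Saad, R.~Talhouk, \emph{Mathematical analysis of cardiac electromechanics with physiological ionic model}, Discrete Contin. Dyn. Syst. Ser. B 24 (2019).

\bibitem{BCP} Y.~Bourgault, Y.~Coudi\`ere, C.~Pierre, \emph{Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology}, Nonlinear Anal. Real World Appl. 10 (2009).

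\bibitem{CDK} J.~Choi, H.~Dong, D.~Kim, \emph{Conormal derivative problems for stationary Stokes system in Sobolev spaces}, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1708.05497.

\bibitem{CFS} P.~Colli Franzone, G.~Savar\'e, \emph{Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level}, in: Evolution Equations, Semigroups and Functional Analysis, Birkh\"auser, 2002.

\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz, R.~Temam, \emph{Local martingale and pathwise solutions for an abstract fluids model}, Phys. D 240 (2011).

\bibitem{Gess} B.~Gess, \emph{Strong solutions for stochastic partial differential equations of gradient type}, J. Funct. Anal. 263 (2012).

\bibitem{GM} M.~Giaquinta, G.~Modica, \emph{Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. 330 (1982).

\bibitem{Gr} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989).

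\bibitem{GK} I.~Gy\"ongy, N.~Krylov, \emph{Existence of strong solutions for It\^o's stochastic equations via approximations}, Probab. Theory Related Fields 105 (1996).

\bibitem{GS} I.~Gy\"ongy, D.~\v Si\v ska, \emph{It\^o formula for processes taking values in intersection of finitely many Banach spaces}, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017).

\bibitem{HHS} M.~Hieber, A.~Hussein, M.~Saal, \emph{Global strong well-posedness of the stochastic bidomain equations with FitzHugh--Nagumo transport}, arXiv:2002.03960.

\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).

\bibitem{Ni} R.~Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011).

\bibitem{PR} C.~Pr\'ev\^ot, M.~R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

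\end{thebibliography}

\end{document}
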